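\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bx}[1]{\mathbin{\Box_{#1}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\OS}{\mathbf{OS}}
\newcommand{\Sgp}{\mathrm{Sgp}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}
\begin{center}
{\bf\Large Iterated Ordered Semigroups Model All Iterated Loop Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

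By the Eckmann--Hilton argument, two unital multiplications on a set which satisfy the interchange law are equal and commutative. An algebraic description of $n$-fold loop spaces has to evade this argument. The usual way is to replace equations by natural transformations, subject to coherence diagrams. For general $n$ this was carried out by Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}, who introduced $n$-fold monoidal categories and proved that their operad is equivalent to the little $n$-cubes operad. Thomason \cite{Th2} had shown that symmetric monoidal categories model all connective spectra. Fiedorowicz, Stelzer and Vogt \cite{FSV} later showed that $n$-fold monoidal categories and $E_n$-spaces have equivalent homotopy categories.

How much of this apparatus is needed? Spaces are already modelled by posets \cite{Th1,Ra}, and in a poset every diagram commutes. So one may hope to describe $n$-fold loop spaces by a few inequalities, with no coherence data at all. The obvious attempt fails. We will see that if an $n$-fold monoidal category with $n\ge2$ is a poset, then its group completion is a product of Eilenberg--MacLane spaces.

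Our main result is that the strict unit is the only obstacle. Consider posets with $n$ associative order preserving operations such that
$$(a\bx jb)\bx i(c\bx jd)\ \le\ (a\bx ic)\bx j(b\bx id)\qquad(i<j).$$
We prove that the nonempty ones in which all translations are homotopy equivalences have exactly the homotopy theory of $n$-fold loop spaces. For $n=\infty$ they have that of connective spectra. Those which contain an element whose translations are homotopic to the identity model all $E_n$-spaces. If we invert only some of the inequalities, we obtain all $E_n$-monoidal $\infty$-categories. Each of these statements is an equivalence of $\infty$-categories. Thus Whitehead products, Dyer--Lashof operations and $k$-invariants are all encoded by associativity and the interchange inequality.

The reason is a new coherence theorem. The coherence theorem of \cite{BFSV} concerns expressions in distinct variables, and fails for repeated variables. We show that without the unit it holds for repeated variables too: the shapes of the source and target of a chain of interchanges determine how the variables are permuted. We prove this in Section 3. In Section 4 we identify the homotopy theory of algebras over the operad without units. In Section 5 we show that attaching cells to these algebras never creates parallel arrows, so that every algebra can be built inside posets. The last two sections treat monoidal $\infty$-categories and strict units.

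The idea that weakening only the units might defeat the Eckmann--Hilton argument is due to Simpson \cite{Si}; Joyal and Kock \cite{JK} confirmed it for simply connected $3$-types. Simpson's conjecture keeps interchange as an equation, so our theorem is an ordered analogue of it and not a case of it. The interchange inequality is familiar in concurrency theory \cite{Gi,CS}. Our cells are the Dwyer maps of Thomason \cite{Th1} and Barwick--Kan \cite{BK}, and we recover coherent units by a theorem of Lurie \cite{Lu}. Arakawa \cite{Ar} has shown that monoidal and symmetric monoidal $\infty$-categories are localizations of ordinary monoidal and symmetric monoidal categories.

\section{$n$-fold Ordered Semigroups}

Throughout, $1\le n\le\infty$, and indices of operations are integers between $1$ and $n$. We write $N$ for the nerve and $\cS$ for the $\infty$-category of spaces. Localizations are taken in the sense of $\infty$-categories, in a larger universe where necessary.

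\begin{definition}
An \emph{$n$-fold ordered semigroup} is a poset $P$, possibly empty, with associative order preserving operations $\Box_i:P\times P\to P$ such that
\begin{equation}\label{int}
(a\bx jb)\bx i(c\bx jd)\le(a\bx ic)\bx j(b\bx id)\qquad\text{for }i<j.
\end{equation}
With order preserving homomorphisms these form a category $\OS_n$. A homomorphism is a \emph{weak equivalence} if it induces one on nerves.

The \emph{translations} by $u\in P$ are the maps $u\bx i-$ and $-\bx iu$, for all $i$. We call $u$ a \emph{weak unit} if its translations are homotopic to the identity of $|NP|$. Any two weak units lie in the same component. A homomorphism is \emph{weakly unital} if it preserves this component. We call $P$ \emph{grouplike} if it is nonempty and all translations by all elements are weak equivalences.
\end{definition}

\begin{remark}\label{gp}
If $P$ is grouplike, then $\pi_0P$ is a group under each operation, and these groups have the same unit by the Eckmann--Hilton argument. A translation by an element of the unit component is a homotopy idempotent equivalence, hence homotopic to the identity. So $P$ has a weak unit, and homomorphisms between grouplike objects are weakly unital.
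\end{remark}

\begin{remark}
An $n$-fold monoidal structure on a poset, in the sense of \cite{BFSV}, is an $n$-fold ordered semigroup structure with a common strict unit for all the operations.
\end{remark}

\begin{definition}
Let $\cK$ be an $\infty$-category with finite products. Let $\Mon(\cK)$, resp.\ $\Sgp(\cK)$, be the $\infty$-category of simplicial, resp.\ semisimplicial, objects $Z$ whose Segal maps $Z_p\to Z_1^p$ are equivalences for all $p\ge0$. Iteration gives $\Mon^n(\cK)$ and $\Sgp^n(\cK)$. Thus an object of $\Sgp^n(\cK)$ is a presheaf $Z$ on $\Delta_{\rm inj}^n$ whose Segal maps
$$Z_{p_1,\dots,p_n}\longrightarrow(Z_{1,\dots,1})^{p_1\cdots p_n}$$
are equivalences. Its \emph{underlying object} $Z_{1,\dots,1}$ carries $n$ multiplications. For $n=\infty$ we take the limit along the functors which set the last index equal to $1$.
\end{definition}

By the additivity theorem of Dunn and Lurie, $\Mon^n(\cK)$ is the $\infty$-category of $E_n$-algebras in $\cK$ (\cite{D}, \cite[5.1.1.5, 5.1.2.2]{Lu}). By the recognition principle, grouplike $E_n$-spaces are equivalent via $\Omega^n$ to pointed $(n-1)$-connected spaces, or to connective spectra if $n=\infty$ (\cite{May}, \cite[\S5.2.6]{Lu}).

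\section{The Operad of Words: Statement of Main Results}

\begin{definition}
A \emph{word} on a set $G$ is a nonempty expression in the elements of $G$ and the operations $\Box_i$, taken modulo associativity. The occurrences of letters in it are its \emph{leaves}; they are ordered from left to right. An \emph{interchange step} replaces a subword (in some bracketing) of the form on the left of (\ref{int}) by the one on the right.

For a finite set $S$, let $\cO(S)=\cO_n(S)$ be the set of words $A$ on $S$ in which each letter occurs exactly once, and write $|A|=S$. For $\emptyset\ne T\subset S$, let $A_T$ be obtained by deleting the letters outside $T$. Put $A\le B$ if a chain of interchange steps leads from $A$ to $B$. Each step increases the sum, over all pairs $\{x,y\}$, of the index of the operation in $A_{\{x,y\}}$. So this is a partial order. Substitution makes $\cO$ an operad in posets, with $\cO(0)=\emptyset$ and with $\Sigma_k$ acting freely on $\cO(k)$.
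\end{definition}

The $\cO$-algebras in posets are the objects of $\OS_n$. We also write $\cO$ for the nerve of this operad, and $\cO Y$ for the free algebra on a poset or simplicial set $Y$. Simplicial $\cO$-algebras form a model category with weak equivalences and fibrations defined on underlying simplicial sets. Let $\cA_n$ be its localization. Since the symmetric groups act freely, $\cA_n$ is the $\infty$-category of $\cO$-algebras in $\cS$ \cite[Theorem 7.11]{PS}.

\begin{theorem}[Coherence Theorem]\label{coh}
If $A\le B$ and $A\le\sigma B$ in $\cO(k)$, with $\sigma\in\Sigma_k$, then $\sigma=1$. Consequently $N(\cO Y)\cong\cO(NY)$ for every poset $Y$.
\end{theorem}

\begin{remark}
With a unit this is false, as $x\bx1y$ then maps to both $x\bx2y$ and $y\bx2x$. It is also false if steps may be reversed: Kock \cite{Ko} found a zigzag of steps which transposes two letters in a $4\times4$ array.
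\end{remark}

\begin{theorem}\label{add}
There is an equivalence $\Phi:\cA_n\to\Sgp^n(\cS)$ which preserves the underlying space and, up to homotopy, its $n$ multiplications.
\end{theorem}

We can now state the main theorem.

\begin{theorem}\label{main}
For $1\le n\le\infty$, the functor $\Phi N$ induces the following equivalences of $\infty$-categories once the weak equivalences are inverted.
\begin{enumerate}
\item $\OS_n$ is equivalent to $\Sgp^n(\cS)$.
\item The $n$-fold ordered semigroups having a weak unit, with weakly unital homomorphisms, are equivalent to $E_n$-spaces.
\item The grouplike $n$-fold ordered semigroups are equivalent to pointed $(n-1)$-connected spaces, or to connective spectra if $n=\infty$. If $P$ corresponds to $X$, then $|NP|\simeq\Omega^nX$.
\end{enumerate}
\end{theorem}

\begin{remark}
One can also dispense with all conditions on the objects. Grouplike $E_n$-spaces form a full subcategory of $\Sgp^n(\cS)$ which is presentable and closed under limits and filtered colimits. The inclusion therefore has a left adjoint, the group completion. By part 1, $n$-fold loop spaces are the localization of the whole of $\OS_n$ at the maps which induce equivalences of group completions.
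\end{remark}

A \emph{marking} of $P\in\OS_n$ is a partial order $\preceq$, contained in $\le$, for which $P$ is again an $n$-fold ordered semigroup. Let $\lambda P$ be the $\infty$-category obtained from $(P,\le)$ by inverting the marked arrows.

\begin{theorem}\label{marked}
Marked $n$-fold ordered semigroups, localized at the maps which $\lambda$ takes to equivalences, are equivalent to $\Sgp^n(\Cat_\infty)$. Those for which $\lambda P$ has an object whose translations are equivalent to the identity, with the maps preserving this object up to equivalence, localize to $E_n$-monoidal $\infty$-categories.
\end{theorem}

Finally, the unit cannot be made strict.

\begin{theorem}\label{strict}
Let $n\ge2$ and let $P\in\OS_n$ have a common strict unit. Then the group completion $\Omega B|NP|$, formed with $\Box_1$, is weakly equivalent to a product of Eilenberg--MacLane spaces.
\end{theorem}

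\section{The Coherence Theorem without Units}

It helps to picture a word as a box cut into smaller boxes, with $\Box_i$ denoting juxtaposition in direction $i$. We will recover the letters of a word from any lower bound, working upwards from the floor. In this section no word has a repeated letter.

\begin{definition}
The \emph{$j$-cuts} of a word $A$ are certain proper nonempty subsets of $|A|$. A single letter has none. The $j$-cuts of $A'\bx iA''$ are as follows.
\begin{enumerate}
\item If $i>j$ there are none.
\item If $i=j$ they are the $j$-cuts of $A'$, the set $|A'|$, and the unions of $|A'|$ with a $j$-cut of $A''$.
\item If $i<j$ they are the unions of a $j$-cut of $A'$ with a $j$-cut of $A''$.
\end{enumerate}
These rules are compatible with associativity.
\end{definition}

\begin{lemma}\label{cut}
Let $A,B\in\cO(S)$.
\begin{enumerate}
\item If $T$ is a $j$-cut of $A$, then $A\le A_T\bx jA_{S-T}$.
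\item If $A\le B$ and $T$ is a $j$-cut of $B$, then $T$ is a $j$-cut of $A$, and $A_T\le B_T$ and $A_{S-T}\le B_{S-T}$.
\item If $A\le C(B_1,\dots,B_r)$, then $A_{|B_s|}\le B_s$ for each $s$, and $A\le C(A_{|B_1|},\dots,A_{|B_r|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows by induction on length, with one interchange step when $i<j$.

For part 2 it suffices to treat a single step. Suppose it takes place within one factor of a decomposition of $A$. Then $T$ meets the corresponding factor of $B$ in nothing, everything, or a $j$-cut, and we conclude by induction on length. Otherwise
$$A=(W\bx kX)\bx i(Y\bx kZ),\qquad B=(W\bx iY)\bx k(X\bx iZ),\qquad i<k\le j.$$
If $k<j$, then $T$ is a union of $j$-cuts of all four words. So it cuts $A$, and both restrictions of the step are interchange steps. If $k=j$ and $T=|W|\cup|Y|$, then $T$ cuts $A$ and both restrictions are equalities. If $k=j$ and $T$ is a union of $j$-cuts of $W$ and $Y$, then $T$ cuts $A$, we have $A_T=B_T$, and the other restriction is an interchange step. The remaining case is symmetric to this one.

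For part 3, write $C=C'\bx jC''$, apply parts 1 and 2 to the resulting $j$-cut of $C(B_1,\dots,B_r)$, and use induction on $r$.
\end{proof}

\begin{definition}
Fix $m\ge1$ and consider words whose operations have index at most $m$. The \emph{floor} $F(A)$ and \emph{ceiling} $F^*(A)$ of a single letter consist of that letter. We put
$$F(A'\bx mA'')=F(A'),\qquad F^*(A'\bx mA'')=F^*(A'').$$
For $i<m$, the floor of $A'\bx iA''$ is the union of the floors of the factors, and likewise for the ceiling. Each occurrence of $\Box_m$ in $A$, with a subword $C\bx mD$ around it, determines a \emph{wall} $(F^*(C),F(D))$. This pair does not depend on the bracketing. We say that $y$ \emph{rests on} $x$ if $x\in I$ and $y\in J$ for some wall $(I,J)$.
\end{definition}

The following facts are immediate by induction on length. The word $A_{F(A)}$ contains the first letter of $A$ and does not contain $\Box_m$. The floor and the upper sides $J$ of the walls partition $|A|$. So do the ceiling and the lower sides $I$.

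\begin{lemma}\label{wall}
Let $A\le B$.
\begin{enumerate}
\item $A$ and $B$ have the same floor $F$ and the same ceiling, and $A_F\le B_F$. If $y$ rests on $x$ in $A$, it does so in $B$.
\item If $(I,J)$ is a wall of $B$, then $J$ is the set of letters which rest in $A$ on some element of $I$. Moreover $A_J\le B_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on length, part 1 reduces to the step displayed in the previous proof. If $k<m$, the walls are unchanged, the floor is the union of the four floors, and the step restricts to an interchange step on it. If $k=m$, the floor is $F(W)\cup F(Y)$ in both words and $A_F=B_F$. The walls $(F^*(W),F(X))$ and $(F^*(Y),F(Z))$ are then replaced by their union, and the other walls are unchanged. Ceilings are treated like floors.

For part 2, a letter which rests on an element of $I$ in $A$ does so in $B$, and hence lies in $J$. Conversely let $y\in J$. Then $y$ is not in the common floor, so it rests on some $x$ in $A$. It also rests on $x$ in $B$, whence $x\in I$. Finally $J=F(D)$ for a subword $D$ of $B$. Lemma \ref{cut}(3) gives $A_{|D|}\le D$, and part 1 then gives $A_J\le B_J$.
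\end{proof}

The next lemma is stronger than the coherence theorem, in that the two words may have different shapes to the right of the letter being examined. We will need this in Section 5.

\begin{lemma}\label{prefix}
Suppose that $B=C(B_1,\dots,B_r)$ and $B'=C(B'_1,\dots,B'_r)$ have a common lower bound $A$ in $\cO(S)$, where the leaves of $C$ are numbered from left to right. If $B_s=B'_s$ for all $s<t$, then $B_t$ and $B'_t$ have the same first letter.
\end{lemma}

\begin{proof}
The same operations occur in $A$, $B$ and $B'$. We use induction on the largest index $m$ among them. If there are no operations, the claim is trivial.

Let $J_0$ be the floor of $C$ if this contains $t$. Otherwise let $(I_0,J_0)$ be the wall of $C$ with $t\in J_0$. Put
$$J=\bigcup_{s\in J_0}F(B_s),\qquad J'=\bigcup_{s\in J_0}F(B'_s).$$
In the first case $J$ and $J'$ are the floors of $B$ and $B'$, so both equal $F(A)$. In the second case they are upper sides of walls of $B$ and $B'$. Every $s\in I_0$ satisfies $s<t$, so these walls have the same lower side $\bigcup_{s\in I_0}F^*(B_s)$. By Lemma \ref{wall}, in both cases $J=J'$, and $A_J$ is a common lower bound of $B_J$ and $B'_J$.

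These two words do not contain $\Box_m$. They arise from $C_{J_0}$ by substituting the restrictions of the $B_s$, resp.\ $B'_s$, to their floors. Restriction to the floor preserves first letters, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
Apply Lemma \ref{prefix} to $B$ and $B'=\sigma B$, with all $B_s,B'_s$ single letters, for $t=1,\dots,k$ in turn. This gives $\sigma=1$. Since $\Sigma_k$ acts freely, the quotient category $(\cO(k)\times Y^k)/\Sigma_k$ has nerve $N\cO(k)\times_{\Sigma_k}(NY)^k$. Its arrows $[x]\to[y]$ correspond to the $\sigma$ with $x\le\sigma y$, and there is at most one such. The sum of indices shows that it has no nontrivial isomorphisms. So it is a poset, namely the part of $\cO Y$ of length $k$.
\end{proof}

\section{Comparison with $E_n$-Spaces}

The operad $\cO_n$ is not the positive part of an $E_n$ operad when $n\ge2$, since $\cO_n(2)$ is discrete. We therefore compare algebras directly. Until the end of the proof of Theorem \ref{add}, $n$ is finite.

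\begin{definition}
For $p=(p_1,\dots,p_n)$ with all $p_i\ge1$, put $\langle p\rangle=\prod_i\{1,\dots,p_i\}$. Let $\Gamma_p\in\cO(\langle p\rangle)$ be the $\Box_1$-product over $v_1$ of the $\Box_2$-products over $v_2$, \dots, of the $\Box_n$-products over $v_n$ of the letters $(v_1,\dots,v_n)$, all taken in increasing order. A \emph{$p$-grid} on $A\in\cO(S)$ is a surjection $\gamma=(\gamma_1,\dots,\gamma_n):S\to\langle p\rangle$ such that
$$A\le\Gamma_p\bigl((A_{\gamma^{-1}v})_{v\in\langle p\rangle}\bigr).$$
Let $U_p(S)$ be the poset of pairs $(A,\gamma)$, where $(A,\gamma)\le(B,\gamma')$ means $A\le B$ and $\gamma=\gamma'$. For a simplicial set $Y$ put
$$U_pY=\coprod_kNU_p(k)\times_{\Sigma_k}Y^k,$$
and put $U_pY=*$ if some $p_i=0$.
\end{definition}

By Lemma \ref{cut}(3), any inequality $A\le\Gamma_p((B_v)_v)$ exhibits a grid on $A$. In particular a grid on a word is a grid on every smaller word.

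We define face operators in direction $j$ as in a bar construction. An inner face merges two adjacent \emph{slabs} $\{\gamma_j=t\}$ and $\{\gamma_j=t+1\}$, and leaves $A$ unchanged. An outer face deletes the letters of the first or last slab.

To see that these are well defined, note that $\{v_j\le t\}$ is a $j$-cut of $\Gamma_p$ for $0<t<p_j$, and that the restriction of $\Gamma_p$ to a box is the word $\Gamma$ of that box. Applying Lemma \ref{cut}(1) in the directions $1,\dots,n$ in turn, we see that merging slabs yields a grid on $\Gamma_p$. By substitution it yields a grid on $A$. Similarly $\{\gamma_j\le t\}$ is a $j$-cut of every word having the grid $\gamma$. So by Lemma \ref{cut}(2), deleting an outer slab preserves the order and leaves a grid. The semisimplicial identities are clear.

Substitution into the letters of $A$ is a right action of the monad $\cO$ on the functor $U_p$, and it commutes with the faces. For a simplicial $\cO$-algebra $X$ we can thus form the two-sided bar construction \cite{May}
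$$(\Phi X)_p=B(U_p,\cO,X).$$
For fixed $\gamma$, the map $(A,\gamma)\mapsto(A_{\gamma^{-1}v})_v$ has substitution into $\Gamma_p$ as a right adjoint. Since the symmetric groups act freely, the Segal map $U_pY\to(\cO Y)^{\langle p\rangle}$ is a weak equivalence. Hence $\Phi$ induces a functor $\cA_n\to\Sgp^n(\cS)$. The underlying space of $\Phi X$ is $B(\cO,\cO,X)\simeq X$, and the section given by $\Gamma_p$ shows that its multiplications are the $\Box_i$. Moreover $\Phi(\cO Y)\simeq U_\bullet Y$.

Let $\Delta[p]$ be the presheaf on $\Delta^n_{\rm inj}$ represented by $p$. Mapping spaces of presheaves are understood in the derived sense.

\begin{lemma}\label{horn}
Let $0<t<p_i$, and let $\Lambda\subset\Delta[p]$ be the union of all codimension one faces except the $t$-th face in direction $i$. Then $\Map(\Delta[p],Z)\to\Map(\Lambda,Z)$ is an equivalence for all $Z\in\Sgp^n(\cS)$.
\end{lemma}

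\begin{proof}
First let $n=1$. For $\{0,p\}\subset I\subsetneq\{0,\dots,p\}$, let $\Lambda_I$ be the union of the faces opposite the vertices in $I$. We prove the statement for every $\Lambda_I$, by induction on the size of $I$. For $I=\{0,p\}$ it follows from the Segal condition. If $I=I'\sqcup\{s\}$ with $s$ inner, the face opposite $s$ meets $\Lambda_{I'}$ in its own subobject $\Lambda_{I'}$, and the induction hypothesis applies twice.

In general, let $D$ be a presheaf in the variables other than $i$. Then $q\mapsto\Map(\Delta[q]\times D,Z)$ satisfies the Segal condition. Apply the case $n=1$ with $D$ a representable presheaf and with $D$ its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
The forgetful functors from $\cA_n$ and $\Sgp^n(\cS)$ to $\cS$ are conservative, have left adjoints, and preserve sifted colimits. By the monadicity theorem \cite[4.7.3.16]{Lu}, it suffices to show that $\Phi$ takes the free object on $Y$ to the free object on $Y$. As finite sets generate $\cS$ under sifted colimits, we may take $Y$ to be a finite set. So put $U=U_\bullet Y$ and let $Z\in\Sgp^n(\cS)$. We must show that
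$$\Map(U,Z)\longrightarrow(Z_{1,\dots,1})^Y$$
is an equivalence.

If all $p_i\ge1$, a simplex of $U_p$ is a chain in the poset $\cO Y$ together with a $p$-grid on the leaves of its largest word. Enumerate $\cO Y$ as $b_1,b_2,\dots$, compatibly with length and with the order. Let $U^s\subset U$ consist of the simplices with largest word among $b_1,\dots,b_s$, together with the points in the degrees where some $p_i=0$. This is a subpresheaf, because inner faces preserve words and outer faces shorten them. Since $Z_p$ is contractible when some $p_i=0$, so is $\Map(U^0,Z)$. For the same reason each one-letter word contributes one factor $Z_{1,\dots,1}$. It remains to show that $\Map(U^s,Z)\simeq\Map(U^{s-1},Z)$ when $b=b_s$ has a decomposition $b'\bx ib''$.

Fix this decomposition and let $T$ be the set of leaves of $b'$. Call a grid on $b$ \emph{special} if $T=\{\gamma_i\le t\}$ for some $t$. Its $t$-th face in direction $i$ is then not special. We claim that every nonspecial $p$-grid $\gamma$ on $b$ arises in this way from exactly one special grid.

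The word $b$ has no $j$-cuts for $j<i$, so $p_j=1$ for $j<i$. Every $i$-cut of $b$ contains $T$ or is contained in $T$. So $T$ divides exactly one slab in direction $i$, and we must check that subdividing this slab gives a grid. The restriction of $b$ to the slab has the form $e'\bx ie''$, where $e'$ is the part in $T$. By Lemma \ref{cut}(3) it lies below a word $C(B_1,\dots,B_r)$, where $C$ is the word $\Gamma$ in the directions greater than $i$. For $j>i$, a $j$-cut of $e'\bx ie''$ is a union of $j$-cuts of $e'$ and $e''$. Hence Lemma \ref{cut} and induction on the length of $C$ show that each $|B_l|$ meets both $|e'|$ and $|e''|$, and that each of $e',e''$ lies below $C$ applied to its own restrictions. Since $b$ lies below the $\Box_i$-product of its slabs, the claim follows.

Let $V$ and $\partial V$ be the nerves of $\{a\le b\}$ and $\{a<b\}$. Each $p$-grid on $b$ gives a map $V\times\Delta[p]\to U^s$. Adjoin these to $U^{s-1}$ for the special grids only, in order of increasing $\sum p_j$. The outer faces of a special grid lie in $U^{s-1}$. One inner face is its nonspecial partner, which is not yet present. The other inner faces are special and have been adjoined already. So at each stage we attach $V\times\Delta[p]$ along
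$$(\partial V\times\Delta[p])\cup(V\times\Lambda),$$
and by the claim this exhausts $U^s$. By Lemma \ref{horn} no stage changes $\Map(-,Z)$.

This proves the theorem for finite $n$. A $p$-grid for $\cO_{n-1}$ is a $(p,1)$-grid for $\cO_n$. The resulting natural map of bar constructions is an equivalence on underlying spaces, so the functors $\Phi$ commute with forgetting the last operation. Since $\cO_\infty=\bigcup\cO_n$, we have $\cA_\infty\simeq\lim\cA_n$, and the case $n=\infty$ follows.
\end{proof}

Define weak units and weakly unital maps in $\Sgp^n(\cK)$ as before, using points $*\to Z_{1,\dots,1}$. Lurie's theorem on quasi-units says that $\Mon(\cK)\to\Sgp(\cK)$ is an equivalence onto the subcategory of objects with a weak unit and weakly unital maps (\cite[5.4.3.8]{Lu}; for this form see \cite[Theorem 4.14]{Hau}).

\begin{proposition}\label{unit}
The same holds for $\Mon^n(\cK)\to\Sgp^n(\cK)$, for $1\le n\le\infty$.
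\end{proposition}

\begin{proof}
We use induction on $n$; the case $n=\infty$ follows by passing to the limit. Let $n\ge2$ and $\cK'=\Mon^{n-1}(\cK)$. By induction, $\Sgp(\cK')$ is a subcategory of $\Sgp^n(\cK)$. Its objects are those with a weak unit $u$ for the first $n-1$ operations such that $u\bx nu\simeq u$, and its maps are those preserving $u$.

The terminal object of $\cK'$ is also initial. So the underlying object in $\cK'$ has a unique point, which lies over $u$ and is preserved by all maps. Its two $\Box_n$-translations are idempotent in the homotopy category of $\cK'$. They are therefore homotopic to the identity if and only if they are equivalences, and this can be tested in $\cK$. Now apply Lurie's theorem to $\cK'$.
\end{proof}

\section{Cellular Ordered Semigroups}

In this section we prove Theorem \ref{main}. The difficulty is that a pushout of posets identifies parallel arrows, which may change its homotopy type.

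\begin{definition}
A \emph{cell}, or Dwyer map of posets, is the inclusion $K\subset L$ of a downward closed subposet with the following property. For each $h\in H=L-K$, the set $\{k\in K:k<h\}$ is empty or has a greatest element $r(h)$. We \emph{attach} the cell to $P\in\OS_n$ along an order preserving map $f:K\to P$ by forming the pushout of $\cO L\leftarrow\cO K\to P$. A \emph{relative cell complex} is a transfinite composite of attachments. We call $P$ \emph{cellular} if $\emptyset\to P$ is one.
\end{definition}

Let $P$ be built from cells $K_\alpha\subset L_\alpha$ with attaching maps $f_\alpha$. We say that $h\in H_\alpha$ has \emph{level} $\alpha$. We put $\varphi(h)=f_\alpha r(h)$ when this is defined. Then $P$ is the set of words on $\coprod H_\alpha$, each $\varphi(h)$ is a word in letters of lower level than $h$, and the order is generated by three kinds of \emph{steps}:
\begin{enumerate}
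\item interchange steps;
\item \emph{raising} a leaf $h\in H_\alpha$ to a larger element of $H_\alpha$;
\item \emph{contracting} a subword $\varphi(h)$ to $h$, a step said to have the level of $h$.
\end{enumerate}
Indeed these steps generate a partial order. A cycle contains no contraction, as one sees by counting the leaves whose level is the highest level of a contraction. It then contains no raising, and hence no interchange. The universal property is clear.

Now let $P'$ be obtained from a cellular $P$ by attaching $K\subset L$ along $f$. A leaf labelled in $H=L-K$ will be called \emph{new}. No step destroys a new leaf. So a chain of steps from $a$ to $b$ carries the new leaves of $a$ injectively to those of $b$. For a set $J$ of new leaves of $b$ at which $\varphi$ is defined, let $b^J$ be obtained by applying $\varphi$ at these leaves.

\begin{lemma}\label{track}
Let $a\le b$ in $P'$. The injection of new leaves does not depend on the chain of steps. If $M$ is the set of new leaves of $b$ outside its image, then $\varphi$ is defined on $M$, and $a\le b^J$ if and only if $J\subset M$.
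\end{lemma}

\begin{proof}
An \emph{expansion} of a word is defined recursively: each leaf $h$ is either kept or replaced by an expansion of $\varphi(h)$. We regard these choices as part of the data.

Consider a chain from $a$ to $b$, and let $\alpha$ be the highest level of a contraction in it. Each leaf of level $\alpha$ in a word of the chain either comes from $a$ or was created by a contraction. Apply $\varphi$ to all the created leaves, throughout the chain. The contractions of level $\alpha$ become equalities. A raising $h<h'$ of a created leaf can be replaced by a chain from $\varphi(h)$ to $\varphi(h')$, which involves only lower levels. All other steps remain steps of the same kind. We obtain a chain from $a$ to an expansion of $b$, with contractions of levels below $\alpha$ only, which carries the new leaves of $a$ as before. In particular $a\le b^M$, where $M$ is the set of new leaves missed by the given chain.

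After finitely many repetitions we have a chain without contractions from $a$ to an expansion $\tilde b$ of $b$. It gives a level preserving bijection from the set $S$ of leaves of $a$ to the leaves of $\tilde b$. Relabelling the leaves of $a$ and $\tilde b$ by $S$, we get an inequality $A\le B$ in $\cO(S)$. A second chain from $a$ to $b$ likewise gives an expansion $\tilde b'$ and an inequality $A\le B'$. We show that the expansions and their labellings agree.

Suppose that both are further expansions of an expansion $c$ of $b$, that both keep the first $t-1$ leaves of $c$, and that they label these leaves by the same elements of $S$. This holds initially, with $c=b$ and $t=1$. Let $h$ be the $t$-th leaf of $c$. By Lemma \ref{prefix}, the subwords of $B$ and $B'$ which arise from $h$ begin with the same element $y\in S$. If an expansion keeps $h$, then $y$ has the level of $h$. If it replaces $h$, then $y$ has lower level. So both expansions make the same choice. If they keep $h$, increase $t$ by one. Otherwise replace $h$ by $\varphi(h)$ in $c$. This process ends because expansions are finite, and it proves the first assertion.

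If $J\subset M$, then $a\le b^M\le b^J$. Conversely a chain from $a$ to $b^J$, followed by contractions, is a chain from $a$ to $b$ which misses $J$.
\end{proof}

\begin{proposition}\label{push}
If $P$ is cellular, then $NP'$ is the pushout of $\cO NL\leftarrow\cO NK\to NP$ in $\cA_n$.
\end{proposition}

\begin{proof}
Call $P$ \emph{flat} if $N(P\amalg\cO J)$ is the coproduct of $NP$ and $\cO J$ in $\cA_n$ for every finite set $J$. We first prove the proposition for flat $P$. For an algebra $X$ in posets or simplicial sets, let $X\langle j\rangle$ be the summand of $X\amalg\cO\{1,\dots,j\}$ in which each of the $j$ generators occurs exactly once.

Factor $\cO NK\to NP$ as a cofibration $\cO NK\to X$ followed by a weak equivalence. The pushout in $\cA_n$ is represented by the strict pushout $X'=X\amalg_{\cO NK}\cO NL$. As a simplicial set, $X'$ has the standard filtration $X=X_0\subset X_1\subset\cdots$ \cite[Proposition 7.32]{Har}. Here $X_j$ is obtained from $X_{j-1}$ by attaching
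$$X\langle j\rangle\times_{\Sigma_j}N(L^j)\qquad\text{along}\qquad X\langle j\rangle\times_{\Sigma_j}N(L^j-H^j).$$
We have used that $K$ is downward closed, so that $N(L^j-H^j)$ is the union of the subproducts with one factor $NK$.

The map $X'\to NP'$ takes $X_j$ into the nerve of the downward closed set $E_j\subset P'$ of words with at most $j$ new leaves. Substitution gives a square of categories
\begin{equation}\label{sq}
\begin{array}{ccc}
\cD_0=\bigl(P\langle j\rangle\times(L^j-H^j)\bigr)/\Sigma_j&\longrightarrow&E_{j-1}\\
\downarrow&&\downarrow\\
\cD=\bigl(P\langle j\rangle\times L^j\bigr)/\Sigma_j&\stackrel{\pi}{\longrightarrow}&E_j.
\end{array}
\end{equation}
By flatness, $X\langle j\rangle\to NP\langle j\rangle$ is a weak equivalence, and $\Sigma_j$ acts freely on both sides. By induction on $j$ it therefore suffices to show that (\ref{sq}) gives a homotopy pushout of nerves. We show more, namely that it is a pushout of $\infty$-categories. This rests on two facts.

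(i) \emph{The functor $\pi$ maps the full subcategory $\cD_1$ complementary to $\cD_0$ isomorphically onto $E_j-E_{j-1}$.} It is bijective on objects. It is full because a chain between words with $j$ new leaves creates no new leaf, and so lifts to $P\langle j\rangle\times H^j$. It is faithful by Lemma \ref{track}, since an arrow between given objects of $\cD_1$ is determined by its bijection of new leaves.

(ii) \emph{Let $d\in\cD_1$ and $a\in E_{j-1}$, with $a\le b=\pi d$. Then the category of arrows $x\to d$ with $x\in\cD_0$ and $a\le\pi x$ is contractible.} Lift $d$ to $(w;h_1,\dots,h_j)\in P\langle j\rangle\times H^j$. This identifies the category with a poset of elements $x$ below the lift. Let $J(x)\ne\emptyset$ be the set of coordinates of $x$ which lie in $K$. Let $d^J$ be obtained from the lift by replacing $h_s$ with $r(h_s)$ for $s\in J$, so that $\pi d^J=b^J$. The map $x\mapsto d^{J(x)}$ preserves order and satisfies $x\le d^{J(x)}$. By Lemma \ref{track} it deforms our poset onto $\{d^J:\emptyset\ne J\subset M\}$. Since $a$ has fewer than $j$ new leaves, $M$ is nonempty, and this last poset has the least element $d^M$.

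A functor from $\cD$ to an $\infty$-category amounts to functors $G_0$ on $\cD_0$ and $G_1$ on $\cD_1$, with a natural family of maps $\cD(x,d)\to\Map(G_0x,G_1d)$. The same holds for $E_j$. By (ii), the presheaf $E_j(-,\pi d)$ on $E_{j-1}$ is the homotopy left Kan extension of the presheaf $\cD(-,d)$ on $\cD_0$. Together with (i), this gives (\ref{sq}) the universal property of a pushout.

It remains to see that every cellular $P$ is flat, and we use transfinite induction. The empty algebra is flat by Theorem \ref{coh}. If $P$ is cellular and flat, so is $P\amalg\cO J$. Applying what we have proved to $P$ and to $P\amalg\cO J$ shows that $P'$ is flat. At limit stages, the nerve preserves increasing unions and these are homotopy colimits.
\end{proof}

We need two groups of known results. First, Thomason's model structure on small categories presents $\cS$. Its cofibrant objects are posets, the cofibrations between them are cells, and its generating cofibrations are cells of finite posets \cite{Th1,Ra}.

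Second, let $\cC$ be a category of cofibrant objects whose weak equivalences satisfy two-out-of-six, and let $\cC_\infty$ be its localization. Then the following hold (\cite[\S\S7.5--7.6]{Ci}; for (b) see also \cite{Me}).
\begin{enumerate}
\item[(a)] $\cC_\infty$ has finite colimits. A functor from $\cC$ to a finitely cocomplete $\infty$-category which inverts weak equivalences, and preserves the initial object and pushouts along cofibrations, induces a functor on $\cC_\infty$ which preserves finite colimits.
\item[(b)] The classification diagram of $\cC$, whose $m$-th space is the nerve of the weak equivalences in $\Fun([m],\cC)$, is levelwise equivalent to $[m]\mapsto\Map([m],\cC_\infty)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the small object argument to the free algebras on Thomason's generating cofibrations. It factors every map in $\OS_n$, functorially, as a relative cell complex followed by a weak equivalence. So $\OS_n$ and its full subcategory $\cC$ of cellular objects have equivalent localizations and levelwise equivalent classification diagrams.

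Take the relative cell complexes as cofibrations in $\cC$. They are stable under pushout, and by Proposition \ref{push} the functor $N:\cC\to\cA_n$ preserves these pushouts. In particular trivial cofibrations are stable under pushout, so $\cC$ is a category of cofibrant objects. The induced functor $N:\cC_\infty\to\cA_n$ preserves finite colimits by (a). It is conservative, since by (b) every arrow of $\cC_\infty$ is equivalent to one of $\cC$.

We claim that every map $NP\to X$ in $\cA_n$, with $P$ cellular, extends to an equivalence $NP_\infty\to X$ for some relative cell complex $P\to P_\infty$. Using Thomason's model structure, choose a weak equivalence $K\to P$, a cell $K\subset L$, and an equivalence of spaces $NL\simeq X$ extending $NK\to X$. Attach this cell to obtain $P_1$. By Proposition \ref{push} the given map extends to $NP_1\to X$. As a map of spaces over $X$, the map $NP\to NP_1$ factors through $NL\simeq X$. Iterating and taking the union proves the claim.

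With $P=\emptyset$ the claim shows that $N$ is essentially surjective. To prove that it is fully faithful, let $m\ge0$. Suppose given a map $S^{m-1}\to\Map(P,Q)$ and an extension over $D^m$ of its image in $\Map(NP,NQ)$. Form the pushout $Q'=P\amalg_{S^{m-1}\otimes P}Q$ in $\cC_\infty$. The extension is a retraction $NQ'\to NQ$. By the claim it factors as $NQ'\to NQ''\simeq NQ$ for some map $Q'\to Q''$. Then $Q\to Q''$ is an equivalence by conservativity. Hence the retraction lifts to $\cC_\infty$, and so does the extension. Together with Theorem \ref{add} this proves part 1.

Let $\mathcal B$ be a subcategory of $\Sgp^n(\cS)$ which contains all equivalences out of its objects. By (b), the classification diagram of its preimage in $\OS_n$ consists in degree $m$ of the components corresponding to $\Map([m],\mathcal B)$. The classification diagram of any relative category presents its localization \cite{MG}. So the preimage localizes to $\mathcal B$. Part 2 now follows from Proposition \ref{unit}, and part 3 from Remark \ref{gp} and the recognition principle.
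\end{proof}

\section{Connection with Monoidal $\infty$-Categories}

\begin{proof}[Proof of Theorem \ref{marked}]
We replace the nerve by the classification diagram $RP$. Its $m$-th space is the nerve of the set of chains $x_0\le\dots\le x_m$, ordered termwise by $\preceq$. This set is an $n$-fold ordered semigroup. By Theorem \ref{add}, $RP$ therefore defines an object of $\Sgp^n(\Fun(\Delta^{\rm op},\cS))$. The completion functor $\Fun(\Delta^{\rm op},\cS)\to\Cat_\infty$ is a left adjoint which preserves finite products \cite{Re} and takes $RP$ to $\lambda P$ \cite{MG}. So it induces a left adjoint on $\Sgp^n$, and $\lambda$ lifts to a functor with values in $\Sgp^n(\Cat_\infty)$.

A cell now carries a partial order $\preceq$ contained in $\le$. Attaching it has the same effect on the underlying ordered semigroup as before. The marking of $P'$ is generated by the interchange steps and by the marked relations of $P$ and $L$, applied to subwords.

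We check that Proposition \ref{push} holds with $\lambda$ in place of $N$, flatness being defined by means of $\lambda$. Choose the factorization $\cO RK\to X\to RP$ functorially in each degree $m$, and filter $X'$ degreewise. The functor $R$ preserves products, quotients by free group actions, and unions of downward closed subsets. So the comparison of filtrations goes through after completion, provided that (\ref{sq}) remains a pushout when the marked arrows are inverted. We proved that it is a pushout of $\infty$-categories before inversion. Each generating marked arrow of $E_j$ either lies in $E_{j-1}$ or is the image of a marked arrow of $\cD$. Hence it is a pushout after inversion as well. The induction proving flatness is unchanged.

Barwick and Kan \cite[Theorem 6.1]{BK} construct a model structure on relative categories which presents $\Cat_\infty$. Its cofibrant objects are relative posets, its cofibrations are Dwyer maps, and its generating cofibrations are maps of finite relative posets. These are the only properties of Thomason's model structure used in the proof of Theorem \ref{main}. That proof therefore gives the first assertion, and with Proposition \ref{unit} for $\cK=\Cat_\infty$ it gives the second.
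\end{proof}

\section{Strict Units}

\begin{proof}[Proof of Theorem \ref{strict}]
We may forget all but the first two operations. Let $T(S)$ be the free $2$-fold ordered semigroup with strict unit on a set $S$, regarded as a monoid under $\Box_1$. Counting letters gives a homomorphism to the free commutative monoid $\mathbb N[S]$, with finite fibres $T_d$. We first show that it induces an equivalence of classifying spaces.

Substituting the unit in (\ref{int}) gives $a\bx1b\le a\bx2b$ and $a\bx1b\le b\bx2a$. So $T(S)$ is homotopy commutative. Moreover each word lies above a $\Box_1$-product of its letters and below a $\Box_2$-product of them. We also obtain
$$(a\bx2b)\bx1x\ \le\ a\bx2(b\bx1x)\ \le\ a\bx2x\bx2b.$$
Thus a letter multiplied on with $\Box_1$ can be inserted anywhere in a $\Box_2$-product. In particular every $\Box_1$-product in $T_d$ lies below every $\Box_2$-product in $T_d$, so $T_d$ is connected.

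Choose a $\Box_2$-product $z$ of letters which contains every $\Box_2$-product in $T_d$ as a subsequence. Say $z\in T_{d+e}$, and let $u$ be a $\Box_1$-product in $T_e$. Inserting the letters of $u$ one at a time, we find that $w\bx1u\le z$ for all $w\in T_d$. So translation by $u$ is null-homotopic on $NT_d$. By the group completion theorem \cite{McS},
$$H_*(\Omega B\,NT(S))\cong H_*(NT(S))[\pi_0^{-1}],$$
and this vanishes in positive degrees. An acyclic component of a loop space is contractible, so $B\,NT(S)\to B\,\mathbb N[S]$ is a weak equivalence.

Extend $NT$ to a monad $\mathbb T$ on simplicial sets by applying it degreewise and taking the diagonal. Then $NP$ is a $\mathbb T$-algebra and $\mathbb T\to\mathbb N[-]$ is a map of monads. We obtain maps of simplicial monoids
$$NP\longleftarrow B(\mathbb T,\mathbb T,NP)\longrightarrow B(\mathbb N[-],\mathbb T,NP).$$
The first is a weak equivalence. The second induces a weak equivalence of classifying spaces, because it does so degreewise. Its target is a commutative simplicial monoid. The group completion of such a monoid is equivalent to a simplicial abelian group, and hence to a product of Eilenberg--MacLane spaces.
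\end{proof}

\begin{remark}
For $2\le n<\infty$ the space $\Omega^nS^{n+3}$ is not a product of Eilenberg--MacLane spaces, since composition with $\eta$ is nonzero on $\pi_3$. By Theorem \ref{main} it is the nerve of a connected $n$-fold ordered semigroup, in which every element is a weak unit. By Theorem \ref{strict} no such model has a strict unit.
\end{remark}

\end{document}
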